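# The Optimal Gap to the Cut-Set Bound for Gaussian Compound Multiple Access Channels with Conferencing Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-user Gaussian compound multiple access channel with a common message, conferencing decoders and arbitrary noise correlation is studied. Two rounds of conferencing are shown to achieve the cut-set bound to within $\frac12\log_2\varphi\approx0.347$ bit per rate, where $\varphi$ is the golden ratio. The best previous constant was half a bit. A new outer bound, valid for any number of rounds, shows that the new constant is optimal over this class of channels. The bounds also determine the capacity region asymptotically as the noise correlation tends to one. They further show that the cut-set bound is tight for all link capacities only for physically degraded channels and for pairs of parallel channels. For independent noises, the best constant is shown to lie between $0.160$ and $0.348$ bit. The converse rests on an entropy power inequality for interactive protocols.

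## I. Introduction

Two receivers that want the same messages can help each other over separate links of finite capacity. Anything a receiver says before it has decoded is partly a description of noise, and this wastes some of the link. The cut-set bound ignores the waste. We ask how large it must be when the receivers may talk for arbitrarily many rounds.

Conferencing was introduced for encoders by Willems [2], and was studied for the decoders of a broadcast channel in [3], [4]. Simeone, Gündüz, Poor, Goldsmith and Shamai [1] considered the compound multiple access channel (MAC) with conferencing decoders. They showed that the cut-set bound is tight for physically degraded channels and for one-way links. For Gaussian channels they obtained a gap of half a bit with one transmitter, and a gain-dependent gap for symmetric channels.

Wang and Tse [5] proved a gap of half a bit per real dimension for all gains, with independent noises and no common message. Farsani and Yu [6] obtained half a bit for a broadcast channel with degraded message sets and arbitrary noise correlation. Their outer bound reduces to the cut-set bound when both receivers want everything. Converses below the cut-set bound are known for the Gaussian relay channel [7]–[9], where the link is used in one direction. We know of none for the present model with interactive decoders.

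The contributions are as follows.

- An outer bound is derived for any number of conferencing rounds (Sec. III), together with a two-round inner bound of the same form (Sec. IV).
- All amounts by which the cut-set inequalities can be lowered so as to be achievable on every channel are determined. The optimal common amount is $\frac12\log\varphi$ (Sec. V).
- The channels whose capacity region is the cut-set region for all link capacities are characterized. This is a converse to the degraded-channel result of [1] (Sec. VI).
- The optimal gap is extended to conferencing encoders (Sec. VII).

## II. System Model and Main Definitions

Logarithms are natural, and numerical values are quoted in bits. At each time, the outputs $Y=(Y_1,Y_2)^T$ and inputs $X=(X_1,X_2)^T$ satisfy

$$
Y=HX+Z,\qquad H=\begin{pmatrix}\gamma_{11}&\gamma_{21}\\ \gamma_{12}&\gamma_{22}\end{pmatrix},\qquad K_Z=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}. \tag{1}
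$$

The gains are real, $|\rho|<1$, and $Z\sim\mathcal N(0,K_Z)$ is independent over time. The Gaussian model of [1] has $\rho=0$. An absent transmitter is modeled by zero gains.

*Definition 1:* A code of length $n$ has independent uniform messages $W_0,W_1,W_2$ of rates $R_0,R_1,R_2$. Encoder $i$ maps $(W_0,W_i)$ to $X_i^n$, subject to $\frac1n\sum_tE X_{i,t}^2\le P_i$, where $P_i>0$. The decoders then confer for finitely many rounds. In each round, decoder $i$ sends a function of $Y_i^n$ and of the messages it has received so far. The logarithms of the alphabet sizes sum to at most $nC_{12}$ for decoder 1 and at most $nC_{21}$ for decoder 2. Each decoder finally estimates all three messages.

*Definition 2:* The capacity region $\mathcal C$ is the closure of the set of triples $(R_0,R_1,R_2)$ for which there are codes with vanishing average error probability. The number of rounds may grow arbitrarily with $n$.

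Let $\Pi$ be the transcript of the conference. By induction on the rounds, each event $\{\Pi=\pi\}$ is a *rectangle* $\{Y_1^n\in\mathcal A_\pi,\ Y_2^n\in\mathcal B_\pi\}$.

## III. Preliminaries and an Outer Bound

Throughout, $S$ ranges over $\{1\},\{2\},\{1,2\},\{0,1,2\}$, and $R_S=\sum_{i\in S}R_i$. An *input* consists of $P_1',P_2'\ge0$ and a matrix $\Sigma\succeq\operatorname{diag}(P_1',P_2')$ with $\Sigma_{ii}\le P_i$. For the four sets $S$, in order, let $\Sigma_S$ be

$$
\operatorname{diag}(P_1',0),\qquad \operatorname{diag}(0,P_2'),\qquad \operatorname{diag}(P_1',P_2'),\qquad \Sigma .
$$

Put $K_S=K_Z+H\Sigma_SH^T$ and

$$
I_{i,S}=\tfrac12\log (K_S)_{ii},\qquad I_{*,S}=\tfrac12\log\frac{\det K_S}{\det K_Z}. \tag{2}
$$

The regions below are described by the inequalities

$$
R_S\le I_{2,S}+C_{12}-a_1,\qquad R_S\le I_{1,S}+C_{21}-a_2,\qquad R_S\le I_{*,S}-\ell_S. \tag{3}
$$

Setting $a_1=a_2=\ell_S=0$ and taking the union over inputs gives the cut-set region $\mathcal C_{\rm cut}$. This is the outer bound of [1] evaluated with Gaussian inputs. In the new bounds, $a_i$ is the rate that decoder $i$ wastes on noise, and $\ell_S$ is given by the function

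$$
\psi_r(a)=-\tfrac12\log\left(1-r^2e^{-2a}\right).
$$

Where finite, $\psi_r(a)$ is convex and nonincreasing in $a$, and it increases with $|r|$.

The following lemma is the main tool.

**Lemma III.1.** Let $(A_t,B_t)$, $t\le n$, be independent Gaussian pairs with arbitrary means, a common covariance, and correlation coefficient $r\in(-1,1)$. Let $\Pi$ be a finite-valued function of $(A^n,B^n)$ whose level sets are rectangles, and put $n\alpha=H(\Pi|A^n)+H(\Pi|B^n)$.

(i) We have $I(A^n;B^n|\Pi)\ge n\psi_r(\alpha)$.

(ii) Suppose that $r=0$ and the variances are one. Let $d\in\mathbb R$, and let $q_\pi(a^n|b^n)\propto F_\pi(a^n)e^{d\langle a^n,b^n\rangle}$ be conditional densities. Then, for all $s\in[0,1)$,

$$
E\,D\big(P_{A^n|B^n,\Pi}\,\|\,q_\Pi(\cdot|B^n)\big)\ge n\left[|d|se^{-\alpha}+\tfrac12\log(1-s^2)\right].
$$

*Proof:* See Appendix A. ∎

*Remark III.1:* For protocols with two messages, (i) is a form of Courtade's strong entropy power inequality [10]. For unlimited rounds, its first-order behavior at small $\alpha$ follows from Liu, Cuff and Verdú [11]. Part (ii) is a two-sided version of the transportation inequality of Bai, Wu and Özgür [8]; see also [12]. Our proof uses Rioul's transport argument [13] and Kaspi's single-letterization [14].

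Define

$$
b_S=(K_S)_{12}\,e^{-2I_{*,S}},\qquad r_S=\frac{|\rho-b_S|}{1+|b_S|}<1. \tag{4}
$$

**Proposition III.2.** If $(R_0,R_1,R_2)\in\mathcal C$, then there are an input, $a_1\in[0,C_{12}]$ and $a_2\in[0,C_{21}]$ such that (3) holds for every $S$ with

$$
\ell_S=\psi_{r_S}(a_1+a_2).
$$

If $\rho=0$, then in addition, for every $S$ and $s\in[0,1)$,

$$
(1-s^2)\,e^{2R_S}\le (K_S)_{11}(K_S)_{22}-\left(|(K_S)_{12}|+se^{-(a_1+a_2)}\right)^2. \tag{5}
$$

All these inequalities remain valid if $\Sigma_S$ is replaced by any matrix $\bar\Sigma_S\succeq\Sigma_S$.

*Proof:* See Appendix B. ∎

Inequality (5) is the two-way counterpart of the relay bounds in [7], [9].

## IV. General Achievable Rates

Define $\kappa_S\in[0,1)$ by

$$
\kappa_S^2=1-\exp\left(-2\left[I_{*,S}-\min\{I_{1,S},I_{2,S}\}\right]\right).
$$

**Proposition IV.1.** Fix an input and $a_1,a_2\ge0$. A nonnegative triple is achievable with two rounds if, for every $S$ with $R_S>0$, it satisfies (3) with

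$$
\ell_S=\psi_{\kappa_S}(a_1+a_2).
$$

*Proof:* By scaling the rates down slightly, we may assume that the inequalities are strict. Only sets $S$ with $R_S>0$ are considered.

We use the strategy of [5], in which decoder 1 quantizes and bins its output, and decoder 2 decodes and returns a hash of the messages. Appendix C shows that, for link rates $(c_{12},c_{21})$ and any $a>0$, this strategy succeeds if

$$
R_S<I_{2,S}+c_{12}-a,\qquad R_S<I_{1,S}+c_{21},\qquad R_S<I_{*,S}-\psi_{\kappa_S}(a). \tag{6}
$$

If $R_S<I_{2,S}$ for all $S$, then decoder 2 decodes unaided. Only the middle condition of (6) is then needed, and it holds with $c_{21}=C_{21}$. The case $R_S<I_{1,S}$ for all $S$ is symmetric.

In the remaining case, (3) gives $C_{12}>a_1$ and $C_{21}>a_2$. It also gives $a=a_1+a_2>0$, because $I_{*,S}-\psi_{\kappa_S}(0)=\min_iI_{i,S}$. Split the block into two parts.

- On a fraction $a_1/a$, use the strategy with link rates $(C_{12}-a_1+a,\ C_{21}-a_2)$.
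- On the fraction $a_2/a$, exchange the roles of the decoders and use link rates $(C_{12}-a_1,\ C_{21}-a_2+a)$.

Both parts support the given triple by (6). The average link rates are $(C_{12},C_{21})$, and the two conferences can run in the same two rounds. ∎

*Remark IV.1:* The two decoding orders are also time-shared in [5], but with the same link rates in both parts. Reallocating the link rates lets the two links share the cost $a$ of one quantizer. This is the source of the improvement.

## V. Capacity Region to Within the Optimal Gap

Call $(g_1,g_2,g_*)\in[0,\infty)^3$ a *universal gap* if the following holds for every channel (1), all powers and link capacities, and every input. A nonnegative triple lies in $\mathcal C$ whenever it satisfies (3) with $(a_1,a_2,\ell_S)=(g_1,g_2,g_*)$ for all $S$ with $R_S>0$.

**Theorem V.1.** The triple $(g_1,g_2,g_*)$ is a universal gap if and only if

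$$
e^{-2g_*}+e^{-2(g_1+g_2)}\le1, \tag{7}
$$

and two rounds then suffice. In particular, with $g=\frac12\log\varphi$ and $\varphi=\frac{1+\sqrt5}2$,

$$
(R_0,R_1,R_2)\in\mathcal C_{\rm cut}\ \Longrightarrow\ \big((R_0-g)^+,(R_1-g)^+,(R_2-g)^+\big)\in\mathcal C. \tag{8}
$$

For every smaller $g$, (8) fails for some channel with a single transmitter.

*Proof:* If (7) holds, then $\psi_{\kappa_S}(g_1+g_2)\le\psi_1(g_1+g_2)\le g_*$, and Proposition IV.1 applies.

For the converse, take $P_1=1$ and

$$
Y_1=X_1+Z_1,\qquad Y_2=Z_2. \tag{9}
$$

Let $I_1,I_2,I_*,b,r$ refer to $S=\{1\}$ and $P_1'=1$. Then $I_1=\frac12\log2$, $I_2=0$, $e^{2I_*}=1+1/(1-\rho^2)$ and $b=\rho e^{-2I_*}$. Hence $I_*\to\infty$ and $r\to1$ as $\rho\to1$. For $\rho$ close to one, set

$$
R_1=I_*-g_*,\qquad C_{12}=R_1-I_2+g_1,\qquad C_{21}=R_1-I_1+g_2 .
$$

If the gap is universal, then $(0,R_1,0)\in\mathcal C$. Apply Proposition III.2 with $\bar\Sigma_{\{1\}}=\operatorname{diag}(1,0)$. The first two inequalities in (3) give $a_1\le g_1$ and $a_2\le g_2$. The third then gives $g_*\ge\psi_r(g_1+g_2)$. Letting $\rho\to1$ yields (7).

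When all three gaps equal $g$, (7) reads $u+u^2\le1$ with $u=e^{-2g}$, that is, $g\ge\frac12\log\varphi$. The reduction in (8) makes each $R_S$ either zero or smaller by at least $g$, so (8) follows. Finally, for equal gaps the channel used above has $(0,I_*,0)\in\mathcal C_{\rm cut}$, so it violates (8) for any smaller $g$ when $\rho$ is close to one. ∎

*Remark V.1:* The achievability proof applies to circularly symmetric complex channels, with every rate doubled. The one-bit gap of [5] thus becomes $\log_2\varphi\approx0.694$ bit.

### A. Asymptotically exact capacity

The two bounds differ essentially only in that one has $\kappa_S$ where the other has $r_S$. They therefore merge when $r_S\to1$.

**Proposition V.2.** Suppose that transmitter 2 is absent and $R_0=R_2=0$. Let $I_1,I_2,I_*,r,\kappa$ refer to $S=\{1\}$ and $P_1'=P_1$. Put $\theta=2I_*-I_1-I_2-C_{12}-C_{21}$ and

$$
F(x)=\min\left\{I_1+C_{21},\ I_2+C_{12},\ I_*-\tfrac12\log\frac{1+\sqrt{1+4x^2e^{2\theta}}}{2}\right\}.
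$$

The capacity $C$ satisfies $F(\kappa)\le C\le F(r)$. Moreover,

$$
F(r)-F(\kappa)\le\tfrac12\log\frac1r,\qquad 1-r\le4e^{-2(I_*-\max\{I_1,I_2\})}.
$$

*Proof:* In (3), take $a_1$ and $a_2$ as large as the first two inequalities permit. With $\ell_S=\psi_x(a_1+a_2)$ and $y=e^{2(R_1-I_*)}$, the third becomes $y+x^2e^{2\theta}y^2\le1$. Solving it gives both bounds.

The next estimate follows from $F(\kappa)\ge F(1)$ and $1+\sqrt{1+4z}\le(1+\sqrt{1+4r^2z})/r$.

For the last, put $\epsilon=e^{-2(I_*-\max_iI_i)}$. Since $|(K_S)_{12}|\le e^{I_1+I_2}$, we have $|b_S|\le\epsilon$. The least eigenvalue of $K_Z$ is $1-|\rho|$, so

$$
e^{2I_*}\le1+\frac{P_1(\gamma_{11}^2+\gamma_{12}^2)}{1-|\rho|}\le\frac{2e^{2\max_iI_i}}{1-|\rho|}.
$$

Thus $|\rho|\ge1-2\epsilon$, and $r\ge(1-3\epsilon)/(1+\epsilon)\ge1-4\epsilon$. ∎

**Proposition V.3.** Fix the powers, and fix gains with $\gamma_{i1}\ne\gamma_{i2}$ for $i=1,2$. For every $\delta>0$ there is $\rho_0<1$ with the following property. If $\rho>\rho_0$, then for all link capacities and every triple in $\mathcal C$, the triple $((R_i-\delta)^+)_{i=0,1,2}$ lies in the region of Proposition IV.1.

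*Proof:* Choose $\eta$ with $\log(1+\eta)=\delta/2$. In Proposition III.2, enlarge $P_i'$ by $\eta P_i$ and $\Sigma$ by $\eta\operatorname{diag}(P_1,P_2)$. As $\rho\to1$, the matrices $K_S$ stay bounded and $I_{*,S}\to\infty$, uniformly over inputs. So all $r_S\ge e^{-\delta}$ when $\rho$ is close to one, and then

$$
\psi_{r_S}(a_1+a_2)\ge\psi_1(a_1+a_2+\delta).
$$

Dividing the enlarged parameters by $1+\eta$ gives a valid input and lowers each quantity in (2) by at most $\delta/2$. Apply Proposition IV.1 to this input, with $a_i+\delta/2$ in place of $a_i$. ∎

### B. Independent noises

The channels that show optimality in Theorem V.1 have correlated noises. For $\rho=0$ we obtain an interval.

**Proposition V.4.** The least $g$ for which (8) holds on all channels with $\rho=0$ satisfies

$$
\tfrac12\log\tfrac54\le g\le\tfrac12\log\varphi .
$$

For a single transmitter with equal gains, $\rho=0$ and $R_0=R_2=0$, the gap is at most $\frac12\log\frac{1+\sqrt3}{2}\approx0.225$ bit.

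*Proof:* The upper bound is in Theorem V.1. For the lower bound, let transmitter 2 be absent, and take $\gamma_{11}=\gamma_{12}=1$, $P_1=P$ and $C_{12}=C_{21}=I_*-I_1$. The cut-set rate is $I_*=\frac12\log(1+2P)$.

If $I_*-g$ is achievable, then (3) gives $a_1,a_2\le g$. With $u=e^{-2g}$ and $s=\frac12$, (5) gives

$$
\tfrac34u(1+2P)\le(1+P)^2-(P+u/2)^2 .
$$

Dividing by $2P$ and letting $P\to\infty$ yields $u\le4/5$.

For the last claim, equal gains give $\kappa^2<1/2$. Proposition IV.1 with $a_1=a_2=g$ then applies whenever $u+u^2/2\le1$. ∎

The constant given in [1] for this equal-gain channel, with one round, is $0.293$ bit.

### C. Numerical example

Consider (9) with $C_{12}=I_*-I_2$ and $C_{21}=I_*-I_1$, so that $\theta=0$. Proposition V.2 confines the difference between the cut-set bound and the capacity to the following intervals.

| $\rho$ | 0.9 | 0.99 | 0.999 |
|---|---|---|---|
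| Difference (bits) | [0.205, 0.314] | [0.327, 0.344] | [0.345, 0.347] |

## VI. Channels for Which the Cut-Set Bound Is Tight

The channel is *physically degraded* if $X-Y_1-Y_2$ or $X-Y_2-Y_1$ is a Markov chain. Call it *parallel* if $\rho=0$ and $H$ is diagonal or antidiagonal.

**Proposition VI.1.** We have $\mathcal C=\mathcal C_{\rm cut}$ for all $(C_{12},C_{21})$ if and only if the channel is physically degraded or parallel. For any other channel, no finite links achieve the capacity region of fully cooperating receivers.

*Proof:* *Sufficiency.* If $X-Y_1-Y_2$, then $I_{*,S}=I_{1,S}$. Decoder 1 decodes unaided and forwards a hash, which achieves the cut-set region as in [1]. The other order is symmetric.

For a parallel channel, we may take $H$ diagonal. Let $c_i=\frac12\log(1+\gamma_{ii}^2P_i)$, $m_1=\min\{c_1,C_{12}\}$ and $m_2=\min\{c_2,C_{21}\}$. The cut-set inequalities imply

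$$
R_1\le m_1,\qquad R_2\le m_2,\qquad R_0+R_1+R_2\le\min\{c_1+m_2,\ c_2+m_1\}.
$$

Encoder $i$ sends a random hash of $(W_0,W_i)$ at a rate just below $c_i$. Decoder $i$ recovers it and forwards a prefix of rate just below $m_i$.

At decoder 1, a false triple that differs only in $W_1$ matches both hashes with probability about $e^{-nc_1}$. The probability is about $e^{-nm_2}$ if it differs only in $W_2$, and about $e^{-n(c_1+m_2)}$ otherwise. The union bound completes the argument, and decoder 2 is symmetric.

*Necessity.* Take $P_i'=P_i$. Suppose that $r_S>0$ for some $S\subseteq\{1,2\}$. By Proposition III.2, every triple in $\mathcal C$ satisfies

$$
R_S\le I_{*,S}-\psi_{r_S}(C_{12}+C_{21})<I_{*,S}.
$$

Full cooperation attains $R_S=I_{*,S}$, and so does $\mathcal C_{\rm cut}$ for large finite links. It remains to show that $r_{\{1\}}=r_{\{2\}}=r_{\{1,2\}}=0$ only for the stated channels.

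By (4), $r_S=0$ exactly when $K_Z^{-1}-K_S^{-1}$ is diagonal. Let $h_i$ be the $i$th column of $H$. For $S=\{i\}$, the matrix inversion lemma shows that $r_S=0$ exactly when $K_Z^{-1}h_i$ has a zero coordinate.

If both vectors $K_Z^{-1}h_i$ have second coordinate zero, then $Y_2-\rho Y_1=Z_2-\rho Z_1$ is independent of $(X,Y_1)$, and the channel is physically degraded. The first coordinate is symmetric.

Otherwise, after relabeling the transmitters, $D=K_Z^{-1}H$ is diagonal and invertible. Then

$$
K_Z^{-1}-K_{\{1,2\}}^{-1}=D\left(\operatorname{diag}(P_1,P_2)^{-1}+DK_ZD\right)^{-1}D .
$$

This matrix is diagonal only if $\rho=0$. In that case $H=D$, and the channel is parallel. ∎

The second assertion answers the interactive form of Cover's question, whose Gaussian relay form was settled in [7].

## VII. Conferencing Encoders and Decoders

Now replace the common message by links of capacities $\bar C_{12}$ and $\bar C_{21}$ between the encoders. Associate with $(R_1,R_2)$ the triple that has private rates $(R_1-\bar C_{12})^+$ and $(R_2-\bar C_{21})^+$ and total rate $R_1+R_2$. The outer bound of [1] for this model requires the triple to lie in $\mathcal C_{\rm cut}$.

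**Proposition VII.1.** If $(R_1,R_2)$ satisfies this outer bound, then $((R_1-g)^+,(R_2-g)^+)$ is achievable for $g=\frac12\log\varphi$. No smaller constant works for all channels.

*Proof:* As in [2], the encoders turn the message parts that they exchange into a common message. A pair is therefore achievable if its associated triple is in $\mathcal C$. Reducing the pair as stated makes each sum $R_S$ of that triple either zero or smaller by at least $g$, so Theorem V.1 applies. Optimality follows from the case $\bar C_{12}=\bar C_{21}=0$. ∎

## VIII. Conclusions

Over all Gaussian compound MACs with conferencing decoders, the worst-case gap between the cut-set bound and the capacity region is exactly $\frac12\log\varphi$. Two rounds attain this gap, and further rounds cannot reduce it.

Two questions remain open. We have not determined the capacity region for general finite parameters. We have also only bracketed the worst-case gap for independent noises. Our lower bound on that gap uses the same kind of estimate as the converses for the Gaussian relay channel, which are not known to be tight.

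## Appendix A: Proof of Lemma III.1

Let $G$ be standard normal, with density $p$ and entropy $h_G$. For scalar variables write $N(A)=e^{2(h(A)-h_G)}$ and $N(A|B)=e^{2(h(A|B)-h_G)}$. We use two standard facts.

First, if $T$ is increasing and $T(G)$ has a density and finite entropy, then

$$
h(T(G))=h_G+E\log T'(G), \tag{10}
$$

where $T'$ is the almost-everywhere derivative.

Second, let $G,G'$ be jointly Gaussian standard normals with correlation $s\in(0,1]$. The kernel $k_s(x,y)=\operatorname{Cov}(1\{G>x\},1\{G'>y\})$ is symmetric and nonnegative. For nondecreasing square-integrable $T_1,T_2$, Hoeffding's identity states that

$$
\operatorname{Cov}(T_1(G),T_2(G'))=\iint k_s(x,y)\,dT_1(x)\,dT_2(y). \tag{11}
$$

In particular, $\int k_s(x,y)\,dy=sp(x)$. So $k_s/s$ is a probability density with standard normal marginals.

### Step 1: The scalar inequality for (i)

Let $\gamma$ be a nondegenerate bivariate normal density whose exponent has cross term $c\,ab$. Let $(A,B)$ have density $\mu(a,b)\propto f(a)g(b)\gamma(a,b)$, with $f,g:\mathbb R\to[0,1]$ measurable. We claim that

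$$
e^{-2I(A;B)}+c^2N(A|B)N(B|A)\le1. \tag{12}
$$

The case $c=0$ is trivial, and a sign change lets us assume $c>0$.

We may also assume that $f$ and $g$ are continuous and bounded away from zero. Indeed, approximate them almost everywhere by such functions with values in $[0,1]$. The resulting joint and marginal densities converge almost everywhere and are bounded by a fixed multiple of Gaussian densities. Since $|x\log x|=O(\sqrt x)$ on bounded intervals, the entropies converge by dominated convergence.

Let $T$ be the increasing map that sends $G$ to the law of $B$. Let $\Lambda_b$ be the increasing map that sends $G$ to $\mu(\cdot|b)$. With independent standard normals $G_1,G_2$, we can write

$$
B=T(G_1),\qquad A=\Psi(G_1,G_2),\qquad \Psi(x,y)=\Lambda_{T(x)}(y).
$$

These maps are continuously differentiable. The variables $\log T'(G_1)$ and $\log\Lambda_B'(G_2)$ are integrable, because all densities involved are within constant factors of Gaussian ones. Put $\beta^2=N(A|B)$ and $\tau^2=N(B)$. By (10),

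$$
E\log T'(G_1)=\log\tau,\qquad E\log\partial_2\Psi=\log\beta .
$$

The family $\mu(\cdot|b)$ is an exponential family with parameter $cb$. Hence

$$
\partial_b\Pr(A\le a|B=b)=-c\operatorname{Cov}(1\{A>a\},A\,|\,B=b).
$$

Differentiate the identity $\Pr(A\le\Lambda_b(y)|B=b)=\Pr(G\le y)$ in $b$. Using $\mu(\Lambda_b(y)|b)\Lambda_b'(y)=p(y)$ and (11), we obtain

$$
\partial_b\Lambda_b(y)=c\,\Lambda_b'(y)\int\frac{k_1(y,z)}{p(y)}\,\Lambda_b'(z)\,dz>0 .
$$

Take logarithms and apply Jensen's inequality to the probability density $k_1(y,\cdot)/p(y)$. Averaging over $y\sim p$, and using the second marginal of $k_1$, gives

$$
E\log\partial_b\Lambda_b(G_2)\ge\log c+2E\log\Lambda_b'(G_2).
$$

Therefore $E\log\partial_1\Psi\ge\log(c\beta^2\tau)$.

For $\omega\in(0,\pi/2)$, let $G'=G_1\sin\omega+G_2\cos\omega$ and $G''=G_1\cos\omega-G_2\sin\omega$. These are independent standard normals. For fixed $G''$, the variable $A$ is an increasing function of $G'$. Hence

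$$
\begin{aligned}
h(A)\ge h(A|G'')&=h_G+E\log(\partial_1\Psi\sin\omega+\partial_2\Psi\cos\omega)\\
&\ge h_G+\log(c\beta^2\tau\sin\omega+\beta\cos\omega).
\end{aligned}
$$

The last step is Jensen's inequality for the convex increasing function $(x,y)\mapsto\log(e^x\sin\omega+e^y\cos\omega)$. Maximizing over $\omega$ gives

$$
N(A)\ge\beta^2+c^2\beta^4\tau^2 .
$$

Substituting $N(A)=\beta^2e^{2I(A;B)}$ and $\tau^2=N(B|A)e^{2I(A;B)}$ proves (12).

### Step 2: The scalar inequality for (ii)

Let $A,B$ be independent, with finite variances and entropies, and let $q(a|b)\propto F(a)e^{dab}$. We claim that

$$
\Delta:=E\,D(P_A\|q(\cdot|B))\ge|d|s\sqrt{N(A)N(B)}+\tfrac12\log(1-s^2). \tag{13}
$$

We may assume $d\ge0$, $s>0$ and $\Delta<\infty$. Let $A'=T_1(G)$ and $B'=T_2(G')$ have the laws of $A$ and $B$, where $T_1,T_2$ are increasing and $G,G'$ have correlation $s$. By data processing, $I(A';B')\le-\frac12\log(1-s^2)$.

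We have $dT_i\ge T_i'\,dx$. So (11), Jensen's inequality for the density $k_s/s$, and (10) give

$$
\operatorname{Cov}(A',B')\ge s\exp\big(E\log T_1'(G)+E\log T_2'(G)\big)=s\sqrt{N(A)N(B)} .
$$

The function $L(a,b)=\log\big(p_A(a)/q(a|b)\big)$ has the form $L_1(a)+L_2(b)-dab$. Since $\Delta<\infty$, Fubini's theorem shows that $L_1(A)$ and $L_2(B)$ are integrable. Consequently,

$$
0\le E\,D(P_{A'|B'}\|q(\cdot|B'))=I(A';B')+EL(A',B')=I(A';B')+\Delta-d\operatorname{Cov}(A',B').
$$

This proves (13).

### Step 3: Single-letterization

Scale the variables so that $\operatorname{Var}(A_t|B_t)=\operatorname{Var}(B_t|A_t)=1$. The cross coefficient of the density $\gamma_t$ of $(A_t,B_t)$ is then $c=r$. Let $V_t=(\Pi,A^{t-1},B_{t+1}^n)$.

Given $V_t=v=(\pi,a^{t-1},b_{t+1}^n)$, the pair $(A_t,B_t)$ has density proportional to $fg\gamma_t$, where

$$
\begin{aligned}
f(a)&=\Pr\big((a^{t-1},a,A_{t+1}^n)\in\mathcal A_\pi\,\big|\,B_{t+1}^n=b_{t+1}^n\big),\\
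g(b)&=\Pr\big((B^{t-1},b,b_{t+1}^n)\in\mathcal B_\pi\,\big|\,A^{t-1}=a^{t-1}\big).
\end{aligned}
$$

This holds because the unobserved $A_{t+1}^n$ and $B^{t-1}$ belong to different, independent pairs. Put

$$
\alpha_t(v)=2h_G-h(A_t|B_t,V_t=v)-h(B_t|A_t,V_t=v).
$$

The chain rule, and the fact that conditioning reduces entropy, give

$$
\sum_th(A_t|B_t,V_t)\ge h(A^n|B^n,\Pi)=nh_G-H(\Pi|B^n).
$$

The same holds with $A$ and $B$ exchanged, on expanding in the reverse order. Hence

$$
\frac1n\sum_tE\,\alpha_t(V_t)\le\alpha. \tag{14}
$$

For (i), the chain rule, (12), Jensen's inequality and (14) give

$$
I(A^n;B^n|\Pi)\ge\sum_tI(A_t;B_t|V_t)\ge\sum_tE\,\psi_r(\alpha_t(V_t))\ge n\psi_r(\alpha).
$$

For (ii), $A^n$ and $B^n$ remain independent given $\Pi$. Also, $q_\pi(a_t|a^{t-1},b^n)$ does not depend on $b^{t-1}$, and for fixed $v$ it is proportional to $\tilde F(a_t)e^{da_tb_t}$ for some $\tilde F$. The chain rule thus splits the divergence into $n$ terms of the form (13), conditioned on $V_t$. The $t$th term is at least $|d|s\,Ee^{-\alpha_t(V_t)}+\frac12\log(1-s^2)$. Jensen's inequality and (14) finish the proof. ∎

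## Appendix B: Proof of Proposition III.2

Fix a code. Let $M=(W_0,W_1,W_2)$, and let $M_S$ and $M_{S^c}$ be the messages inside and outside $S$. Define

$$
\Sigma_S=\frac1n\sum_tE\operatorname{Cov}(X_t|M_{S^c}),\qquad na_1=H(\Pi|M,Y_2^n),\qquad na_2=H(\Pi|M,Y_1^n).
$$

The codewords are independent given $W_0$, so the four matrices $\Sigma_S$ come from one input. Below, $K_S$ and the quantities (2), (4) may be computed from any $\bar\Sigma_S\succeq\Sigma_S$.

*The link inequalities.* Given $Y_2^n$, the transcript is determined by the messages of decoder 1. So $H(\Pi|Y_2^n)\le nC_{12}$, and $a_1\le C_{12}$. Fano's inequality and the maximum entropy property of the Gaussian give

$$
\begin{aligned}
nR_S-o(n)&\le I(M_S;Y_2^n|M_{S^c})+H(\Pi|Y_2^n,M_{S^c})-H(\Pi|Y_2^n,M)\\
&\le n(I_{2,S}+C_{12}-a_1).
\end{aligned}
$$

Decoder 1 is symmetric.

*A change of measure.* The following chain-rule argument is modeled on [15]. Fix a positive definite $2\times2$ matrix $K$ and a vector $u\in\mathbb R^2$. Introduce an auxiliary output $J_t=u^TY_t+Z_t'$, where the $Z_t'$ are independent standard normals.

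Given $M_{S^c}$, define a reference law $Q$ under which the $Y_t$ are independent with laws $\mathcal N(H\,E[X_t|M_{S^c}],K)$. Under $Q$, the variables $J^n$ and $\Pi$ are generated from $Y^n$ by the same rules as under the true law $P$. The chain rule gives

$$
E\,D(P_{Y^n|M}\|Q_{Y^n})=E\,D(P_{Y_2^n,J^n,\Pi|M}\|Q_{Y_2^n,J^n,\Pi})+\Delta,
$$

where

$$
\Delta=E\,D(P_{Y_1^n|Y_2^n,J^n,\Pi,M}\|Q_{Y_1^n|Y_2^n,J^n,\Pi}).
$$

The first term on the right is at least $I(M_S;Y_2^n,J^n,\Pi|M_{S^c})\ge nR_S-o(n)$. The left side is a divergence between Gaussian laws. Evaluating it yields

$$
R_S\le\frac12\left[\operatorname{tr}(K^{-1}K_S)-2+\log\frac{\det K}{\det K_Z}\right]-\frac{\Delta}{n}+o(1). \tag{15}
$$

*The third inequality in (3).* Take $K=K_S$, so that the first term in (15) is $I_{*,S}$. Choose $u$ with

$$
u_1u_2=\frac{b_S}{1-\rho^2}=-(K_S^{-1})_{12},\qquad u_1^2=u_2^2=\frac{|b_S|}{1-\rho^2}.
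$$

Under $Q$ and given $J^n$, each $Y_t$ has the diagonal precision matrix $K_S^{-1}+uu^T$. Thus $Y_1^n$ and $Y_2^n$ are conditionally independent, and they remain so on conditioning on a rectangle. The second argument of $\Delta$ therefore does not depend on $Y_2^n$, which implies

$$
\Delta\ge I(Y_1^n;Y_2^n|J^n,\Pi,M).
$$

Under $P$ and given $(M,J^n)$, the $Y_t$ are independent Gaussian pairs with precision matrix

$$
K_Z^{-1}+uu^T=\frac1{1-\rho^2}\begin{pmatrix}1+|b_S|&b_S-\rho\\ b_S-\rho&1+|b_S|\end{pmatrix}.
$$

Their correlation coefficient is $\pm r_S$. Apply Lemma III.1(i) for each value of $(M,J^n)$. The average of the resulting $\alpha$ is at most $a_1+a_2$, because conditioning on $J^n$ reduces entropy. By Jensen's inequality, $\Delta\ge n\psi_{r_S}(a_1+a_2)$, as required.

*Inequality (5).* Let $\rho=0$, $u=0$ and $w=e^{-(a_1+a_2)}$. Obtain $K$ from $K_S$ by increasing the modulus of the off-diagonal entries by $sw$. Since $K_S$ minus the identity is positive semidefinite,

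$$
|(K_S)_{12}|\le\sqrt{(K_S)_{11}(K_S)_{22}}-1,
$$

so $K$ is positive definite. With $d=-(K^{-1})_{12}$, we have $\operatorname{tr}(K^{-1}K_S)=2+2|d|sw$.

The conditional law of $Y_1^n$ given $(Y_2^n,\Pi)$ under $Q$ has the form required in Lemma III.1(ii). Applying the lemma for each value of $M$, and then Jensen's inequality, gives

$$
\Delta/n\ge|d|sw+\tfrac12\log(1-s^2).
$$

Thus (15) becomes $R_S\le\frac12\log\big(\det K/(1-s^2)\big)+o(1)$, which is (5).

Finally, the input and $(a_1,a_2)$ range over a compact set, and all bounds are continuous in them. Pass to a convergent subsequence of codes. For a matrix $\bar\Sigma_S$ that dominates the limiting $\Sigma_S$, first add a small multiple of the identity and then let that multiple tend to zero. ∎

## Appendix C: Proof of (6)

We give the joint typicality argument. Gaussian alphabets and power constraints are handled by the usual discretization [16]. The decoding rule is that of [5], [17], with an added layer for the common message.

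Let $U$ and $X-U$ be independent centered Gaussian vectors with covariances $\Sigma-\operatorname{diag}(P_1',P_2')$ and $\operatorname{diag}(P_1',P_2')$. Generate $u^n(w_0)$, and superimpose $x_1^n(w_0,w_1)$ and $x_2^n(w_0,w_2)$ on it. For the four sets $S$, in order, let $D_S$ be $(U,X_2)$, $(U,X_1)$, $U$ and a constant. Then $I_{i,S}=I(X;Y_i|D_S)$.

Let $\hat Y=Y_1+\hat Z$, where $\hat Z$ is independent Gaussian noise with variance $\sigma^2=(1-\rho^2)/(e^{2a}-1)$. Then $I(Y_1;\hat Y|X,Y_2)=a$. With $v=\operatorname{Var}(Y_1|Y_2,D_S)=(1-\rho^2)e^{2(I_{*,S}-I_{2,S})}$, we also have

$$
\begin{aligned}
I(X;Y_2,\hat Y|D_S)&=I_{2,S}+\tfrac12\log\frac{v+\sigma^2}{1-\rho^2+\sigma^2}\\
&=I_{*,S}+\tfrac12\log\left(1-\big(1-e^{-2(I_{*,S}-I_{2,S})}\big)e^{-2a}\right)\\
&\ge I_{*,S}-\psi_{\kappa_S}(a).
\end{aligned} \tag{16}
$$

Decoder 1 quantizes $Y_1^n$ with a random codebook of rate just above $I(Y_1;\hat Y)$, and sends a random bin index of rate $c_{12}$. Decoder 2 looks for a unique message triple whose codewords are jointly typical with $Y_2^n$ and with some quantization word in the bin. The true triple passes this test with probability tending to one.

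A false triple has type $S=\{0,1,2\}$ if its common message is wrong. Otherwise its type is the set of wrong private messages. There are at most $e^{nR_S}$ triples of type $S$, and none if $R_S=0$. Up to arbitrarily small terms in the exponents, such a triple passes the test as follows.

- With the true quantization word, it passes with probability at most $e^{-nI(X;Y_2,\hat Y|D_S)}$.
- With some other word in the bin, it passes with probability at most
$$
e^{n[I(Y_1;\hat Y)-c_{12}-I_{2,S}-I(\hat Y;X,Y_2)]}=e^{-n(I_{2,S}+c_{12}-a)} .
$$

By (16), the first and third conditions in (6) make the error probability at decoder 2 vanish.

Decoder 2 then sends a single random hash of the whole triple, at rate $c_{21}$. A false triple of type $S$ has this hash and is jointly typical with $Y_1^n$ with probability at most $e^{-n(I_{1,S}+c_{21})}$, again up to a small term in the exponent. The middle condition in (6) therefore suffices for decoder 1. ∎
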